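\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=26mm]{geometry}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\YD}[2]{{}^{#1}_{#1}\mathcal{YD}^{#2}}
\newcommand{\act}{\triangleright}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Vect}{Vec}
\DeclareMathOperator{\Comod}{Comod}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Hopf covers of finite quasi-quantum groups}
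\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16T05, 18M15, 20J06}
\keywords{quasi-quantum group, Nichols algebra, twisted quantum double}

\begin{abstract}
A Hopf cover presents a pointed Majid algebra as a quotient of a twisted Hopf algebra with the same Nichols algebra. Covers over abelian groups exist only when the associator is an abelian $3$-cocycle. We determine the obstruction to a pointed Hopf cover for every finite group and every $3$-cocycle, and we show that it vanishes whenever the braiding is diagonal over the support group. It follows that every finite-dimensional graded pointed Majid algebra with abelian support, over any finite group, comes from a pointed Hopf algebra of diagonal type. For nondiagonal braidings we find an arithmetic dichotomy: all twisted quantum doubles of abelian $p$-groups become Hopf algebras on an abelian cover if and only if $p\equiv1\pmod 3$.
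\end{abstract}
\maketitle

\section{Introduction}

Much of what is known about pointed finite tensor categories has been obtained by comparing them with Hopf algebras. Etingof and Gelaki \cite{EG} constructed genuine quasi-Hopf algebras as subalgebras of twisted Hopf algebras, and Angiono \cite{A} used this construction for a classification over cyclic groups. In the dual language, a graded pointed Majid algebra $\B(V)\#\kk G$ with associator $\Phi$ is presented as a quotient of a twist of a Hopf algebra $\B(W)\#\kk\Gamma$, where $\B(W)$ and $\B(V)$ have the same Hilbert series. We call this a \emph{Hopf cover}.

Huang, Liu, Yang and Ye \cite{HLYY} classified the connected finite quasi-quantum groups of diagonal type by means of such covers, with $\Gamma$ abelian. They also found the limit of the method: a $3$-cocycle on an abelian group becomes trivial on a finite abelian cover only if it is an abelian cocycle. Angiono and Galindo \cite{AG} characterized, in terms of the associator, the categories that come from pointed Hopf algebras over abelian groups. The later classification over all abelian groups \cite{HLYY2} passes to the support group, where the cocycle turns out to be abelian. This controls $\B(V)$, but it does not provide a cover of the whole Majid algebra.

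It is well known that a cocycle on a finite group dies on some finite extension, see for instance \cite{T,WWW}. However, a Yetter-Drinfeld module need not lift to that extension without growing, and a larger module usually has an infinite-dimensional Nichols algebra. So the cocycle has to be killed and the module lifted at the same time. We treat three problems.

The first is to identify the obstruction to a pointed Hopf cover, for arbitrary $G$, $\Phi$ and $V$. It is a degree three class on a profinite group built from the enveloping group of the support of $V$ (Proposition \ref{p:obs}).

The second is to compute this obstruction. We prove that it vanishes whenever $V$ is diagonal over its support group, with no assumption on $G$ or $\Phi$ (Theorem \ref{t:diag}). Together with \cite{HLYY2}, this describes all finite-dimensional graded pointed Majid algebras with abelian support in terms of ordinary Hopf algebras (Theorem \ref{t:class}). In particular, all those over abelian groups have Hopf covers, including the ones with nonabelian associator.

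The third concerns nondiagonal modules over an abelian group. Here we try to untwist the whole Yetter-Drinfeld category rather than the cocycle. If all primes dividing $|G|$ are $1$ modulo $3$, this is always possible on an abelian cover, by an explicit formula. Every twisted Nichols algebra over $G$ is then an ordinary Nichols algebra (Theorem \ref{t:one}). For every other prime $p$, it is impossible for almost all alternating forms on elementary abelian $p$-groups of large rank (Theorem \ref{t:other}).

These results fall short of a classification of all finite quasi-quantum groups. We do not treat liftings. For non-commuting supports, as studied in \cite{Li}, we give the obstruction but do not compute it. Theorem \ref{t:other} concerns twisted doubles, and it leaves open whether a given module has a Hopf cover of some other kind.

Section 2 fixes notation and defines Hopf covers. Section 3 contains the cohomological arguments, and Section 4 applies them to Nichols algebras. The classification is given in Section 5 and examples in Section 6.

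The field $\kk$ is algebraically closed of characteristic zero, and $\mu\subset\kk^*$ is its group of roots of unity. Cochains are normalized. Yetter-Drinfeld modules are finite-dimensional, but their Nichols algebras need not be. We write ${}^gx=gxg^{-1}$.

\section{Preliminaries}

\subsection{Twisted Yetter-Drinfeld modules}
Let $\Phi$ be a $3$-cocycle on a finite group $G$. Let $\Vect_G^\Phi$ be the category of $G$-graded spaces with associativity constraint $\Phi^{-1}$, and let $\YD{G}{\Phi}$ be its Drinfeld center. An object of the center is a graded space $V=\bigoplus_xV_x$ with maps $g\act\colon V_x\to V_{{}^gx}$ such that $1\act=\id$ and
\begin{equation}\label{e:act}
e\act(f\act v)=\frac{\Phi(e,f,x)\,\Phi({}^{ef}x,e,f)}{\Phi(e,{}^fx,f)}\,(ef)\act v,\qquad v\in V_x.
\end{equation}
For $u$ of degree $x$ and $v$ of degree $y$, the tensor product and the braiding are given by
\begin{equation}\label{e:ten}
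g\act(u\otimes v)=\frac{\Phi(g,x,y)\,\Phi({}^gx,{}^gy,g)}{\Phi({}^gx,g,y)}\,g\act u\otimes g\act v,
\qquad c(u\otimes v)=x\act v\otimes u .
\end{equation}
The formula for $c$ makes sense for $u$ in any object of $\Vect_G^\Phi$, and it then defines the half-braiding of $V$. The \emph{support group} of $V$ is the normal subgroup generated by the $x$ with $V_x\ne0$.

A $2$-cochain $J$ defines a tensor equivalence $\Vect_G^\Phi\to\Vect_G^{\Phi\,\partial J}$. It sends $V$ to the module $V^J$ with the same grading and with action
\[
g\act_Jv=\frac{J(g,x)}{J({}^gx,g)}\,g\act v,\qquad v\in V_x .
\]

For pairwise commuting elements $x_1,x_2,x_3$ put
\[
\Alt\Phi(x_1,x_2,x_3)=\prod_{\sigma\in S_3}\Phi(x_{\sigma(1)},x_{\sigma(2)},x_{\sigma(3)})^{\operatorname{sgn}\sigma}.
\]
This depends only on the class of $\Phi$. If $x,e,f$ commute pairwise, then \eqref{e:act} gives
\begin{equation}\label{e:comm}
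e\act(f\act v)=\Alt\Phi(x,e,f)\;f\act(e\act v),\qquad v\in V_x .
\end{equation}

When $G$ is abelian, $\Alt\Phi$ is an alternating tricharacter, and $\Phi$ is called \emph{abelian} if $\Alt\Phi=1$. By \cite[Section 3]{HLYY}, an abelian cocycle on $\prod\Z_{m_i}$ becomes a coboundary on $\prod\Z_{m_i^2}$.

\subsection{Majid algebras and their Hopf covers}
A coradically graded pointed Majid algebra with degree zero part $(\kk G,\Phi)$ is a bosonization $R\#\kk G$, where $R$ is a coradically graded connected Hopf algebra in $\YD{G}{\Phi}$; see \cite{AP} and \cite[Section 2]{HLYY}. Its comodules are the $R$-comodules in $\Vect_G^\Phi$, and their tensor product is defined using the half-braiding of $R$. By its support group we mean that of $R_1$. We write $\MM(V)=\B(V)\#\kk G$.

\begin{definition}
A \emph{Hopf cover} of $V\in\YD{G}{\Phi}$, or of $\MM(V)$, consists of
\begin{itemize}
\item a finite-dimensional semisimple Hopf algebra $K$;
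\item a surjective tensor functor $\mathcal F\colon\Comod K\to\Vect_G^\Phi$;
\item a Yetter-Drinfeld module $W$ over $K$ and an isomorphism $\mathcal F(W)\cong V$, under which $\mathcal F$ carries the half-braiding of $W$ to that of $V$.
\end{itemize}
The cover is \emph{pointed} if $K$ is a group algebra.
\end{definition}

Here a tensor functor is called surjective if every object is a subquotient of an object in its image.

\begin{lemma}\label{l:cover}
For a Hopf cover, $\B(W)$ and $\B(V)$ have the same Hilbert series, and $\mathcal F$ extends to a surjective tensor functor $\Comod(\B(W)\#K)\to\Comod\MM(V)$.
\end{lemma}

\begin{proof}
The exact functor $\mathcal F$ carries the braid group action on $W^{\otimes n}$ to that on $V^{\otimes n}$, so it preserves the kernels of the quantum symmetrizers. Hence $\mathcal F(\B(W))\cong\B(V)$ as graded algebras and coalgebras, compatibly with half-braidings. This gives the tensor functor on comodules. It also gives the equality of Hilbert series, since $\mathcal F$ preserves Frobenius-Perron dimensions.

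A finite-dimensional comodule $X$ embeds in $\B(V)_{\le n}\otimes X$ for large $n$. As a graded space, $X$ is a summand of some $\mathcal F(Y)$. So the comodule $X$ embeds in the image of $\B(W)_{\le n}\otimes Y$.
\end{proof}

Pointed covers can be described by elementary data.

\begin{definition}
A \emph{descent datum} $\mathfrak D=(\Gamma,N,J,W)$ consists of a finite group $\Gamma$, a normal subgroup $N$, a $2$-cochain $J$ on $\Gamma$ and an ordinary Yetter-Drinfeld module $W$ over $\Gamma$, such that
\begin{enumerate}
\item $\partial J=\pi^*\Phi$ for a $3$-cocycle $\Phi$ on $G=\Gamma/N$, where $\pi\colon\Gamma\to G$ is the projection;
\item $N$ acts trivially on $W^J$.
\end{enumerate}
\end{definition}

By \eqref{e:act}, the action on $W^J$ then factors through $G$. Coarsening the grading along $\pi$ gives an object $V(\mathfrak D)\in\YD{G}{\Phi}$, and we put $\MM(\mathfrak D)=\MM(V(\mathfrak D))$.

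A surjective tensor functor $\Vect_\Gamma\to\Vect_G^\Phi$ amounts to an epimorphism $\pi$ together with a trivialization $J$ of $\pi^*\Phi$. Compatibility with half-braidings says that $\gamma\in\Gamma$ acts on $W^J$ as $\pi(\gamma)$ acts on $V$. Thus the pointed Hopf covers of $V$ are the descent data with $V(\mathfrak D)\cong V$. In this case the functor of Lemma \ref{l:cover} comes from the surjective morphism of Majid algebras
\begin{equation}\label{e:quot}
\id\otimes\pi\colon(\B(W)\#\kk\Gamma)^J\cong\B(W^J)\#\kk\Gamma\longrightarrow\MM(\mathfrak D).
\end{equation}

\section{Resolutions of $3$-cocycles}

In this section we attach an obstruction class to a twisted Yetter-Drinfeld module. We then show how to detect it when the enveloping group is abelian.

Cohomology of profinite groups is continuous cohomology with discrete coefficients, so it is the direct limit of the cohomology of the finite quotients. Since $\kk^*/\mu$ is uniquely divisible, the coefficients $\kk^*$ and $\mu$ give the same groups in positive degrees. We refer to \cite[Chapter I]{S} for the standard facts used below.

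\subsection{The obstruction}
Let $V\in\YD{G}{\Phi}$. A decomposition $V=\bigoplus_{i\in I}V_i$ into nonzero subspaces is \emph{admissible} if each $V_i$ is homogeneous, say of degree $g_i$, and $G$ permutes the summands. We write $g\act V_i=V_{gi}$. Then $I$ is a finite $G$-set and $g_{gi}={}^gg_i$.

Consider the enveloping group
\[
A_I=\langle\, e_i,\ i\in I\mid e_ie_je_i^{-1}=e_{g_ij}\,\rangle .
\]
The group $G$ acts on $A_I$ by permuting the generators, and $e_i\mapsto g_i$ defines a $G$-equivariant homomorphism $d\colon A_I\to G$.

Fix a finitely generated free profinite group $F$ with an epimorphism $F\to G$, $f\mapsto\bar f$. Let $\widehat A_I$ be the profinite completion of $A_I$, and set
\[
\Gamma_I=\widehat A_I\rtimes F,\qquad \rho\colon\Gamma_I\to G,\quad \rho(a,f)=d(a)\bar f .
\]
The equivariance of $d$ shows that $\rho$ is an epimorphism. The defining relations give
\begin{equation}\label{e:conj}
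\gamma e_i\gamma^{-1}=e_{\rho(\gamma)i},\qquad\gamma\in\Gamma_I .
\end{equation}
We define the obstruction to be $o(I)=\rho^*[\Phi]\in H^3(\Gamma_I,\kk^*)$.

\begin{proposition}\label{p:obs}
The module $V$ has a pointed Hopf cover if and only if $o(I)$ is trivial for some admissible decomposition. If $o(I)$ is trivial, the cover can be chosen so that the support group of $W$ is a quotient of $A_I$.
\end{proposition}

\begin{proof}
Suppose that $o(I)$ is trivial. Then there is an open normal subgroup $U\subset\ker\rho$ such that $\Phi$ becomes a coboundary $\partial J$ on $\Gamma=\Gamma_I/U$. Let $\pi\colon\Gamma\to G$ be induced by $\rho$.

Give $V_i$ the degree $e_iU$, and let $\Gamma$ act on $V$ through $\pi$. By \eqref{e:conj}, an element $\gamma$ maps the component of degree $x$ to the component of degree ${}^\gamma x$. The identity \eqref{e:act} for $\pi^*\Phi$ is the pull-back of the same identity for $\Phi$. We obtain an object $\widetilde V\in\YD{\Gamma}{\pi^*\Phi}$, and $(\Gamma,\ker\pi,J,\widetilde V^{J^{-1}})$ is a descent datum for $V$.

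Conversely, let $(\Gamma,N,J,W)$ be a descent datum for $V$, and put $I=\{x\in\Gamma\mid W_x\neq0\}$. Since $N$ acts trivially on $W^J$, it centralizes $I$. Hence $G$ acts on $I$, and $V=\bigoplus_{x\in I}W_x$ is admissible.

The assignment $e_x\mapsto x$ defines a homomorphism $\widehat A_I\to\Gamma$. As $F$ is free, the map $F\to G$ lifts to $\Gamma$. The two maps are compatible with the action of $F$ on $I$, so they define a homomorphism $\Gamma_I\to\Gamma$ over $G$. Since $\pi^*\Phi$ is a coboundary, $o(I)$ is trivial.
\end{proof}

\subsection{Detection on commuting triples}
For $q\geq1$, alternation gives a natural isomorphism
\begin{equation}\label{e:torus}
H^q(\widehat\Z^r,\mu)\cong\Hom({\textstyle\bigwedge^q}\Z^r,\mu).
\end{equation}
In particular, a class of degree three on $\widehat\Z^r$ is detected by $\Alt$. The same holds for the following groups.

\begin{proposition}\label{p:detect}
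Let $F$ be a profinite group of cohomological dimension at most one, acting continuously on a finite set $I$. Let $\Lambda=\widehat\Z^I$, with basis $(e_i)$. A class $\xi\in H^3(\Lambda\rtimes F,\mu)$ is trivial provided that
\begin{enumerate}
\item $\Alt\xi(e_i,e_j,e_k)=1$ for all $i,j,k\in I$;
\item $\Alt\xi(e_i,e_j,f)=1$ for all $i\ne j$ and all $f\in F$ fixing both $i$ and $j$.
\end{enumerate}
\end{proposition}

\begin{proof}
The Hochschild-Serre spectral sequence has two nonzero columns, so there is an exact sequence
\[
0\to H^1(F,H^2(\Lambda,\mu))\to H^3(\Lambda\rtimes F,\mu)\to H^3(\Lambda,\mu).
\]
By (1) and \eqref{e:torus}, the class $\xi$ comes from a $1$-cocycle $a$ of $F$ with values in $\Hom(\bigwedge^2\Z^I,\mu)$.

This module is a direct sum of coinduced modules, one for each orbit of two-element subsets $\{i,j\}\subset I$. Let $S$ be the stabilizer of such a subset, and let $S_0\subset S$ be the subgroup fixing both elements. The corresponding summand is coinduced from the $S$-module $\mu_\varepsilon$. This is the group $\mu$, with $S_0$ acting trivially and $S\setminus S_0$ acting by inversion. By Shapiro's lemma, it suffices to show that the cocycle
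\[
a_{ij}\colon S\to\mu_\varepsilon,\qquad a_{ij}(f)=a(f)(e_i\wedge e_j),
\]
is a coboundary.

The kernel of the restriction $H^1(S,\mu_\varepsilon)\to\Hom(S_0,\mu)$ is $H^1(S/S_0,\mu_\varepsilon)$. This group is trivial if $S=S_0$. Otherwise it equals $\mu/\mu^2$, which is also trivial because $\mu$ is divisible. So it is enough to prove that $a_{ij}(f)=1$ for $f\in S_0$.

For such an $f$, the commuting elements $e_i,e_j,f$ define a homomorphism $\widehat\Z^2\times\widehat\Z\to\Lambda\rtimes F$ that is compatible with the two extensions. By naturality of the spectral sequence, the pull-back of $\xi$ is the image of $a_{ij}(f)$ under the injection
\[
\mu=H^1(\widehat\Z,H^2(\widehat\Z^2,\mu))\longrightarrow H^3(\widehat\Z^3,\mu).
\]
This pull-back is trivial by (2) and \eqref{e:torus}. Hence $a_{ij}(f)=1$.
\end{proof}

\section{Hopf covers of Nichols algebras}

We first treat modules that are diagonal over their support group, with $G$ arbitrary. We then treat arbitrary modules, with $G$ abelian.

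\subsection{Virtually diagonal type}
We call $V\in\YD{G}{\Phi}$ \emph{virtually diagonal} if its support group $H$ is abelian and $V$ has a homogeneous basis of common eigenvectors for $H$. The group $G$ itself may permute the eigenspaces nontrivially.

\begin{theorem}\label{t:diag}
Let $G$ be any finite group and $\Phi$ any $3$-cocycle on $G$. Every virtually diagonal $V\in\YD{G}{\Phi}$ has a pointed Hopf cover $(\Gamma,N,J,W)$ in which the support group of $W$ is abelian.
\end{theorem}

\begin{proof}
For $x\in H$ and a function $\chi\colon H\to\kk^*$ put
\[
V_{(x,\chi)}=\{v\in V_x\mid h\act v=\chi(h)v\ \text{ for all }h\in H\}.
\]
Let $I$ be the set of pairs for which this space is nonzero. By hypothesis, $V=\bigoplus_{i\in I}V_i$.

Let $v\in V_{(x,\chi)}$, $g\in G$ and $h\in H$. Applying \eqref{e:act} to both sides of $hg=g(g^{-1}hg)$ shows that $h\act(g\act v)$ is a multiple of $g\act v$, by a scalar depending only on $x,\chi,g,h$. So $G$ permutes the $V_i$, and the decomposition is admissible. The group $H$ fixes every element of $I$. Therefore $A_I=\Z^I$ and $\Gamma_I=\widehat\Z^I\rtimes F$.

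A free profinite group has cohomological dimension at most one, so we can apply Proposition \ref{p:detect} to $o(I)$. Let $\gamma$ be either a generator $e_k$ or an element of $F$ fixing $i$ and $j$, and put $g=\rho(\gamma)$. In both cases $g$ fixes $i$ and $j$. Hence $g$ commutes with $g_i$ and $g_j$, and it preserves $V_i$.

The element $g_j$ lies in $H$, so it acts on $V_i$ by a scalar. The operators $g_j\act$ and $g\act$ therefore commute on $V_i\neq0$. By \eqref{e:comm},
\[
\Alt o(I)(e_i,e_j,\gamma)=\Alt\Phi(g_i,g_j,g)=1 .
\]
Thus $o(I)$ is trivial, and Proposition \ref{p:obs} gives the required cover.
\end{proof}

\begin{remark}
If $G$ is solvable, then $\Gamma$ can be chosen solvable. Indeed, one may take $F$ to be a free prosolvable group, which also has cohomological dimension at most one. If $G$ is a $p$-group, then $\Gamma$ can be chosen to be a $p$-group. For this one repeats the argument with a free pro-$p$ group, the $p$-adic integers in place of $\widehat\Z$, and the $p$-primary part of $\mu$.
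\end{remark}

\subsection{Primes congruent to $1$ modulo $3$}
Let $G$ be abelian. No abelian cover kills a nonabelian cocycle. Nevertheless, the Yetter-Drinfeld category may acquire a fiber functor on such a cover. This happens exactly when the twisted quantum double of the cover is twist equivalent to a Hopf algebra.

\begin{lemma}\label{l:twist}
Let $\omega$ be an alternating tricharacter of a finite abelian group $G$, regarded as a $3$-cocycle. Let $t$ be an integer such that $3t^2-3t+1$ is divisible by the exponent of $G$. Then the maps
\[
\mathcal J_{X,Y}(u\otimes v)=y^t\act u\otimes v,\qquad u\in X,\ v\in Y_y,
\]
make the forgetful functor $\YD{G}{\omega}\to\Vect$ a fiber functor. The resulting Yang-Baxter operator on an object $V$ is
\begin{equation}\label{e:YB}
u\otimes v\longmapsto x^{1-t}\act v\otimes y^t\act u,\qquad u\in V_x,\ v\in V_y .
\end{equation}
\end{lemma}

\begin{proof}
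The maps $\mathcal J_{X,Y}$ are natural, invertible and unital. Since $\omega$ is alternating, the scalar in \eqref{e:act} is $\omega(x,e,f)^3$, and the scalar in \eqref{e:ten} is $\omega(g,x,y)^3$.

Let $u\in X$, $v\in Y$, $w\in Z$ have degrees $x,y,z$, and put $q=\omega(x,y,z)$. On the one hand,
\[
\mathcal J_{X,Y\otimes Z}(\id\otimes\mathcal J_{Y,Z})(u\otimes v\otimes w)=(yz)^t\act u\otimes z^t\act v\otimes w .
\]
On the other hand,
\begin{align*}
\mathcal J_{X\otimes Y,Z}(\mathcal J_{X,Y}\otimes\id)(u\otimes v\otimes w)
&=\omega(z^t,x,y)^3\;z^t\act(y^t\act u)\otimes z^t\act v\otimes w\\
&=q^{3t-3t^2}\,(yz)^t\act u\otimes z^t\act v\otimes w .
\end{align*}
The associativity constraint contributes the factor $q^{-1}$, and $q^{3t-3t^2-1}=1$. This proves the tensor functor axiom.

Finally, $x\act v=x^t\act(x^{1-t}\act v)$, because $\omega(y,x^t,x^{1-t})=1$. Hence $\mathcal J^{-1}c\,\mathcal J$ is given by \eqref{e:YB}.
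\end{proof}

\begin{theorem}\label{t:one}
Let $G=\prod\Z_{m_i}$, and suppose that every prime dividing $|G|$ is congruent to $1$ modulo $3$. Let $\pi\colon\widetilde G=\prod\Z_{m_i^2}\to G$ be the natural projection, and let $\Phi$ be any $3$-cocycle on $G$.
\begin{enumerate}
\item The category $\YD{\widetilde G}{\pi^*\Phi}$ has a fiber functor.
\item Every $V\in\YD{G}{\Phi}$ has a Hopf cover. In particular, $\B(V)$ has the Hilbert series of the ordinary Nichols algebra of a braided vector space of the form \eqref{e:YB}.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Since $|G|$ is prime to $6$, there is an alternating tricharacter $\omega$ with $\omega^6=\Alt\Phi$. We have $\Alt\omega=\omega^6$, so $\Phi\omega^{-1}$ is abelian. Hence $\pi^*\Phi=\pi^*\omega\cdot\partial J$ for some $2$-cochain $J$ on $\widetilde G$.

The polynomial $3t^2-3t+1$ has discriminant $-3$, so it has a simple root modulo every prime $p\equiv1\pmod3$. By Hensel's lemma and the Chinese remainder theorem, it has a root modulo the exponent of $\widetilde G$. Lemma \ref{l:twist} now gives a fiber functor on $\mathcal Y=\YD{\widetilde G}{\pi^*\omega}$, which is equivalent to $\YD{\widetilde G}{\pi^*\Phi}$.

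(2) By (1), $\mathcal Y\simeq\Comod K$ for a finite-dimensional semisimple Hopf algebra $K$. Let $\mathcal F$ be the surjective tensor functor
\[
\mathcal Y\longrightarrow\Vect_{\widetilde G}^{\pi^*\omega}\longrightarrow\Vect_{\widetilde G}^{\pi^*\Phi}\longrightarrow\Vect_G^\Phi
\]
obtained by forgetting the action, twisting by $J$ and coarsening the grading.

As in \cite[Section 4]{HLYY}, lift the grading of $V$ along a set-theoretic section of $\pi$, and let $\widetilde G$ act through $\pi$. Since $\widetilde G$ is abelian, this gives an object $\widetilde V\in\YD{\widetilde G}{\pi^*\Phi}$. Put $W=\widetilde V^{J^{-1}}\in\mathcal Y$.

The braiding $c_{-,W}$ makes $W$ an object of the center of $\mathcal Y$, that is, a Yetter-Drinfeld module over $K$. By \eqref{e:ten}, the map $c_{X,W}$ depends only on the grading of $X$, and $\mathcal F$ carries it to the half-braiding of $V$. So $(K,\mathcal F,W)$ is a Hopf cover. The last assertion follows from Lemma \ref{l:cover}.
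\end{proof}

\subsection{The remaining primes}
The congruence condition in Theorem \ref{t:one}(1) is necessary. To prove this we use the following consequence of Ostrik's classification of module categories \cite[Section 3]{O}. If $\YD{E}{\Psi}$ has a fiber functor, where $E$ is a finite group, then there is a subgroup $L\subset E\times E$ with two properties. First, $L\Delta=E\times E$, where $\Delta$ is the diagonal. Second, $p_1^*\Psi/p_2^*\Psi$ is a coboundary on $L$, where $p_1,p_2$ are the projections.

For $G=\FF_p^n$, we identify alternating tricharacters with elements of $\bigwedge^3G^*$. Each of them equals $\Alt\Phi$ for some tricharacter $\Phi$.

\begin{lemma}\label{l:rank}
Let $p\not\equiv1\pmod3$, let $n\geq4$, and let $T$ be an endomorphism of $G=\FF_p^n$. The operator $T^*-(T-1)^*$ on $\bigwedge^3G^*$ has rank at least $n(n-2)(n-4)/48$.
\end{lemma}

\begin{proof}
Let $\lambda_1,\dots,\lambda_n\in\overline\FF_p$ be the eigenvalues of $T$. Triangularizing $T$, we see that the eigenvalues of the operator are
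\[
\lambda_i\lambda_j\lambda_k-(\lambda_i-1)(\lambda_j-1)(\lambda_k-1),\qquad i<j<k .
\]
The rank is at least the number of nonzero terms in this list.

Suppose first that some eigenvalue $\lambda$ of $T$ has multiplicity $m>n/2$. Galois conjugates have equal multiplicities, so $\lambda\in\FF_p$. If $\lambda^3=(\lambda-1)^3$, then $\lambda/(\lambda-1)$ is a cube root of unity in $\FF_p$ different from $1$, and there is no such element. Thus at least $\binom m3\geq n(n-2)(n-4)/48$ terms are nonzero.

Suppose now that all multiplicities are at most $n/2$. At most $n^2/4$ of the pairs $\{i,j\}$ satisfy $\{\lambda_i,\lambda_j\}=\{0,1\}$, so at least $n(n-2)/4$ pairs do not. For each of the latter, the affine function
\[
z\mapsto\lambda_i\lambda_jz-(\lambda_i-1)(\lambda_j-1)(z-1)
\]
is not identically zero, and so it has at most one root. It is therefore nonzero at $\lambda_k$ for at least $n/2-2$ indices $k\notin\{i,j\}$. Each triple is counted at most three times, so at least $n(n-2)(n-4)/24$ terms are nonzero.
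\end{proof}

\begin{theorem}\label{t:other}
Let $p\not\equiv1\pmod3$ and $G=\FF_p^n$ with $n\geq54$. Call $\alpha\in\bigwedge^3G^*$ \emph{resolvable} if there are a cocycle $\Phi$ with $\Alt\Phi=\alpha$ and a finite abelian cover $\pi\colon E\to G$ such that $\YD{E}{\pi^*\Phi}$ has a fiber functor. The proportion of resolvable forms is at most
\[
p^{\,n^2-n(n-2)(n-4)/48}<1 .
\]
\end{theorem}

\begin{proof}
Let $\alpha$ be resolvable. Take $L\subset E\times E$ as above, and let $\overline L$ be its image in $G\times G$. Since $\Alt$ is trivial on coboundaries, the forms $p_1^*\alpha$ and $p_2^*\alpha$ agree on $\overline L$.

Since $L\Delta=E\times E$, the linear map $\overline L\to G$, $(a,b)\mapsto a-b$, is onto. A linear section has the form $x\mapsto(Tx,Tx-x)$ for some endomorphism $T$ of $G$. Hence $T^*\alpha=(T-1)^*\alpha$.

There are $p^{n^2}$ endomorphisms $T$. By Lemma \ref{l:rank}, each of them accounts for a proportion at most $p^{-n(n-2)(n-4)/48}$ of all forms. Finally, $(n-2)(n-4)>48n$ for $n\geq54$.
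\end{proof}

Theorems \ref{t:one} and \ref{t:other} together give the dichotomy.

\begin{corollary}
For a prime $p$ the following are equivalent.
\begin{enumerate}
\item Every $3$-cocycle on every finite abelian $p$-group pulls back, on some finite abelian cover, to a cocycle whose twisted quantum double is twist equivalent to a Hopf algebra.
\item $p\equiv1\pmod3$.
\end{enumerate}
\end{corollary}

\section{Classification results}

We now return to finite-dimensional Majid algebras. The following result is proved in \cite{HLYY} for diagonal type and in \cite{HLYY2} in general.

\begin{theorem}[Huang, Liu, Yang, Ye]\label{t:known}
Let $H$ be a finite abelian group, and let $R\#\kk H$ be a finite-dimensional coradically graded pointed Majid algebra whose support group is $H$. Then $R=\B(R_1)$, and $R_1$ is a direct sum of one-dimensional Yetter-Drinfeld modules over $H$.
\end{theorem}

Combined with Theorem \ref{t:diag}, it gives a description that is valid for every group of group-like elements and every associator.

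\begin{theorem}\label{t:class}
\leavevmode
\begin{enumerate}
\item Let $\mathfrak D=(\Gamma,N,J,W)$ be a descent datum such that $W$ has abelian support group and $\dim\B(W)<\infty$. Then $\MM(\mathfrak D)$ is a coradically graded pointed Majid algebra with abelian support group, of dimension $[\Gamma:N]\dim\B(W)$.
\item Every finite-dimensional coradically graded pointed Majid algebra with abelian support group is isomorphic to $\MM(\mathfrak D)$ for such a datum.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Lemma \ref{l:cover}.

For (2), write the Majid algebra as $R\#\kk G$. Put $V=R_1$, and let $H$ be its support group. Since $R$ is coradically graded, iterated comultiplication embeds $R_n$ in $V^{\otimes n}$. So all degrees of $R$ lie in $H$. Restricting the action to $H$, we obtain a finite-dimensional coradically graded Majid algebra $R\#\kk H$ with associator $\Phi|_H$.

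By Theorem \ref{t:known}, $R=\B(V)$ and $V$ is virtually diagonal. Theorem \ref{t:diag} provides a descent datum for $V$ with abelian support group, and $\dim\B(W)=\dim R<\infty$ by Lemma \ref{l:cover}.
\end{proof}

In this theorem $W$ is an ordinary braided vector space of diagonal type, so the connected components of its Dynkin diagram belong to Heckenberger's list \cite{H}. The root data of \cite{HLYY} correspond to descent data with $\Gamma$ abelian.

\begin{corollary}
Every finite-dimensional coradically graded pointed Majid algebra over an abelian group is a quotient of a twist of a finite-dimensional pointed Hopf algebra of diagonal type, whose Nichols algebra has the same Hilbert series. Dually, every finite-dimensional radically graded elementary quasi-Hopf algebra with abelian group of characters is a quasi-Hopf subalgebra of a twist of a finite-dimensional elementary Hopf algebra.
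\end{corollary}

\begin{proof}
Apply Theorem \ref{t:class} and \eqref{e:quot}, and then take linear duals.
\end{proof}

\section{Examples}

The first example shows that the support of $W$ in Theorem \ref{t:class} cannot always be made central, even when $G$ is abelian.

\begin{example}
Let $G=\Z_2^3$ with basis $a,b,c$, and let $\Phi(x,y,z)=(-1)^{x_1y_2z_3}$. The scalar in \eqref{e:act} is $(-1)^{e_2f_3}$ in degree $a$, and $(-1)^{e_1f_3}$ in degree $b$. Hence there is a module $V=V_a\oplus V_b$, where $V_a$ has basis $u_+,u_-$ and $V_b$ has basis $v_+,v_-$, with
\[
a\act u_\pm=-u_\pm,\qquad b\act u_\pm=\pm u_\pm,\qquad c\act u_\pm=u_\mp,
\]
\[
b\act v_\pm=-v_\pm,\qquad a\act v_\pm=\pm v_\pm,\qquad c\act v_\pm=v_\mp .
\]
The cocycle is trivial on the support group $\langle a,b\rangle$. The Dynkin diagram has all vertices labelled $-1$, and it has two edges labelled $-1$, joining $u_+$ to $v_-$ and $u_-$ to $v_+$. So it has type $A_2\times A_2$, and $\dim\B(V)=64$. The Majid algebra $\MM(V)$ has dimension $512$.

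In a pointed cover, suppose that $W$ had central support. Then $a$ and $b$ would have central lifts, and these would commute with any lift of $c$. This is impossible, since $\Alt\Phi(a,b,c)=-1$.

A cover is obtained from $\Gamma=\langle\tilde a\rangle\times D$. Here $\tilde a$ has order $2$, and $D$ is the dihedral group of order $8$ generated by involutions $\tilde b,\tilde c$. The $2$-cocycle $(-1)^{y_2z_3}$ with values in $\{\pm1\}$ becomes a coboundary on $D$, so $\Phi$ becomes a coboundary on $\Gamma$. Give $u_\pm$ the degree $\tilde a$, and give $v_+$ and $v_-$ the degrees $\tilde b$ and $\tilde c\tilde b\tilde c$. This yields a pointed Hopf algebra of dimension $1024$ covering $\MM(V)$.
\end{example}

The second example is nondiagonal on its support group.

\begin{example}
Let $G=\FF_7^n$, and let $\omega$ be any alternating tricharacter of $G$. Since $3\cdot2^2-3\cdot2+1=7$, Lemma \ref{l:twist} applies with $t=2$. The twisted quantum double $D^\omega(G)$ is therefore twist equivalent to a Hopf algebra. For every $V\in\YD{G}{\omega}$, the fiber functor identifies $\B(V)$ with the ordinary Nichols algebra of the braiding
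\[
u\otimes v\longmapsto x^{-1}\act v\otimes y^2\act u,\qquad u\in V_x,\ v\in V_y .
\]
By Theorem \ref{t:other}, for large $n$ most alternating tricharacters of $\FF_5^n$ admit no such fiber functor, even on an abelian cover.
\end{example}

\end{document}
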